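\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\lcm}{\mathop{\rm lcm}\nolimits}
\newcommand{\zs}{\{0\}}
\newcommand{\sm}{\setminus}
\newcommand{\w}{{\bf w}}
\newcommand{\kx}{k[{\bf x}]}

\begin{document}

\title{A short proof of the generalized\\ Shestakov-Umirbaev inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Throughout, $k$ is a field of characteristic zero and
$\kx=k[x_1,\ldots,x_n]$ is a polynomial ring.
Substituting $g\in\kx$ for $y$ in $\Phi=\sum_i\phi_iy^i\in\kx[y]$ gives a sum
$$
\Phi(g)=u_0+u_1+u_2+\cdots,\qquad u_i=\phi_ig^i.
$$
Its terms may cancel, so that $\deg\Phi(g)$ is smaller than $\max_i\deg u_i$.
Shestakov and Umirbaev~\cite[Theorem 3]{SU1} limited this cancellation
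when the $\phi_i$ are polynomials in one element $f\in\kx$.
Their inequality underlies their proof~\cite{SU2} that Nagata's
automorphism of $k[x_1,x_2,x_3]$ is not tame.
It also yields the divisibility property behind Jung's theorem~\cite{Jung}.

\begin{prop}\label{prop:Jung}
If $k[f,g]=k[x_1,x_2]$, then one of the total degrees of $f$ and $g$
divides the other.
\end{prop}

Kuroda~\cite[Theorem 2.1]{K} extended the inequality to coefficients in
$k[f_1,\ldots,f_r]$ and to arbitrary weighted degrees.
His bound involves the least $m$ for which
$(\partial_y^m\Phi)(g)$ has no cancellation.
He argues by induction on $m$, using recursions that compare the
invariants of $\Phi$ with those of $\partial_y\Phi$.
Lamy~\cite[Section 2.2]{L} gives the same induction and justifies the
recursions by two lemmas on leading forms.
V\'en\'ereau~\cite{V} proves a closely related inequality by following
leading forms through repeated differentiation.
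In recent work aimed at positive characteristic,
Kuroda~\cite[Section 2]{K2} uses the leading form of $\Phi(g+y)$ instead.

The aim of this note is to prove Kuroda's theorem, in full generality,
without the recursions and without leading forms.
The proof has two steps.
First, $u_i$ is an eigenvector, with eigenvalue $i$, of an operator $T$
that raises degrees by a bounded amount.
Thus $T-i$ deletes the term $u_i$ at a fixed cost, and merely rescales the others.
Second, deleting $u_0,\ldots,u_{m-1}$ never removes the last term of top degree.

Kuroda's proof of this theorem is already short, and the saving is greatest
on the way to the original inequality of Shestakov and Umirbaev.
There we delete all terms of top degree but one, and count them.
This count replaces the multiplicities, initial algebras, minimal polynomials
and relations between homogeneous polynomials
in \cite[Lemma 3.1, Proposition 3.2 and Lemma 3.4]{K}.

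Section~\ref{sect:diff} contains the whole proof of the main theorem.
Sections~\ref{sect:SU} and~\ref{sect:auto} give the counting proofs of the
original inequality and of Proposition~\ref{prop:Jung}.
For completeness they also recover \cite[Theorems 3.3 and 4.3]{K};
those two deductions follow Kuroda's.

The degree bound for $T$ is not new.
It is a rescaling of the Jacobian estimate used in \cite{K} and \cite{V},
and we prove it below.
Deleting terms with an Euler operator is a classical device,
familiar from proofs of Descartes' rule of signs and of Haj\'os' lemma
that a nonzero root of a polynomial with $s+1$ terms has multiplicity at most $s$.
For $r=1$, other proofs are due to Makar-Limanov and Yu~\cite{MY},
and appear in the report~\cite{EMW}, which we know only through citations.

\section{Differentials and eigenvectors}\label{sect:diff}

Fix a totally ordered abelian group $\Gamma$ and any
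$\w=(w_1,\ldots,w_n)\in\Gamma^n$.
Grade the algebra of polynomial differential forms by giving both
$x_i$ and $dx_i$ the weight $w_i$.
From now on, $\deg\eta$ is the largest weight occurring in the polynomial
or form $\eta$. We set $\deg0=-\infty$ and $0\cdot(-\infty)=0$.
For $h\in\kx$ and forms $\eta,\eta'$, we have
\begin{equation}\label{eq:rules}
\deg dh\leq\deg h,\quad
\deg(\eta\wedge\eta')\leq\deg\eta+\deg\eta',\quad
\deg(h\eta)=\deg h+\deg\eta,
\end{equation}
because $d$ and $\wedge$ respect the grading and $\kx$ is a domain.

For $\Phi=\sum_i\phi_iy^i\in\kx[y]$ and $g\in\kx\sm\zs$, put, as in \cite{K},
$$
\deg^g\Phi=\max_i\deg(\phi_ig^i),\qquad
m^g(\Phi)=\min\{s\geq0\mid\deg(\partial_y^s\Phi)(g)=\deg^g\partial_y^s\Phi\}.
$$
Let $f_1,\ldots,f_r\in\kx$, $r\geq1$, be algebraically independent over $k$,
and put $A=k[f_1,\ldots,f_r]$.
By the Jacobian criterion, $\omega=df_1\wedge\cdots\wedge df_r$ is nonzero.
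So we may define
$$
M=\deg(\omega\wedge dg)-\deg\omega-\deg g,
$$
and $M\leq0$ by (\ref{eq:rules}).

\begin{thm}[Kuroda]\label{thm:main}
For all $\Phi\in A[y]\sm\zs$ and $g\in\kx\sm\zs$,
$$
\deg\Phi(g)\geq\deg^g\Phi+m^g(\Phi)M.
$$
\end{thm}

\begin{proof}
Write $u_i=\phi_ig^i$, $\delta=\deg^g\Phi$ and $m=m^g(\Phi)$.
We claim that
\begin{equation}\label{eq:key}
\deg\Phi(g)\geq\deg\Bigl(\sum_ip(i)u_i\Bigr)+sM
\quad\text{for each $p\in k[t]$ of degree $s\geq0$.}
\end{equation}
This is trivial if $M=-\infty$, so let $\omega\wedge dg\neq0$.
For $\phi\in A$ we have $\omega\wedge d\phi=0$, and hence
$g\,\omega\wedge d(\phi g^i)=i\phi g^i\,\omega\wedge dg$.
The equation
$$
g\,\omega\wedge dh=T(h)\,\omega\wedge dg
$$
therefore defines a $k$-linear map $T:A[g]\to A[g]$ with $T(u_i)=iu_i$.
By (\ref{eq:rules}), $T$ raises degrees by at most $-M\geq0$.
So $p(T)$ raises them by at most $-sM$.
As $p(T)$ sends $\Phi(g)$ to $\sum_ip(i)u_i$, the claim follows.

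For $p_s=t(t-1)\cdots(t-s+1)$, the sum in (\ref{eq:key}) is
\begin{equation}\label{eq:sum}
\sum_{i\geq s}p_s(i)u_i=g^s(\partial_y^s\Phi)(g),
\end{equation}
and $p_s(i)\neq0$ for $i\geq s$.
By definition, $m$ is the least $s$ for which this sum has degree
$\max_{i\geq s}\deg u_i$.
Let $j$ be the largest index with $\deg u_j=\delta$.
For $s=j$, the first term has larger degree than all the others, so $m\leq j$.
For $s=m$, the sum thus has degree $\max_{i\geq m}\deg u_i=\delta$.
Now take $p=p_m$ in (\ref{eq:key}).
\end{proof}

\section{The Shestakov-Umirbaev inequality}\label{sect:SU}

We keep the notation of the preceding proof, and put
$e=\deg_y\Phi$ and $I=\{i\mid\deg u_i=\delta\}$.

Kuroda's next theorem is stated in terms of leading forms.
Write $h^{\w}$ for the component of top weight of $h\in\kx\sm\zs$.
Let $A^{\w}$ be the $k$-algebra generated by all $h^{\w}$ with
$h\in A\sm\zs$, and let $K^{\w}$ be its field of fractions. Set
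$$
F=\sum_{i\in I}\phi_i^{\w}y^i\in A^{\w}[y]\sm\zs.
$$

\begin{lem}[{cf.\ \cite[Lemma 3.1]{K}}]\label{lem:mult}
The multiplicity of $g^{\w}$ as a root of $F$ is $m$.
\end{lem}

\begin{proof}
The sum (\ref{eq:sum}) has degree less than $\delta$ for $s<m$,
and degree $\delta$ for $s=m$.
Its component of weight $\delta$ is $(g^{\w})^s(\partial_y^sF)(g^{\w})$.
\end{proof}

\begin{thm}[{\cite[Theorem 3.3]{K}}]\label{thm:general}
In the setting of Theorem~\ref{thm:main}, suppose that
$\deg h\geq0$ for all $h\in A\sm\zs$.

{\rm (i)} If $g^{\w}$ is algebraic of degree $N$ over $K^{\w}$,
and $e=aN+b$ with integers $a\geq0$ and $0\leq b<N$, then
$$
\deg\Phi(g)\geq e\deg g+aM=a(N\deg g+M)+b\deg g.
$$

{\rm (ii)} If $\deg g\geq0$, and the ideal
$\{H\in A^{\w}[y]\mid H(g^{\w})=0\}$ is generated by one element $P$, then
$$
\deg\Phi(g)\geq m(\deg^gP+M).
$$
\end{thm}

\begin{proof}
(i) By Lemma~\ref{lem:mult}, each of the $N$ distinct conjugates of $g^{\w}$
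is an $m$-fold root of $F$. Hence $mN\leq e$, and $m\leq a$.
Since $\delta\geq\deg u_e\geq e\deg g$ and $M\leq0$,
Theorem~\ref{thm:main} gives the assertion.

(ii) The function $\deg^g$ is the weighted degree in which $y$ has weight $\deg g$.
It is additive on products, and nonnegative on $A^{\w}[y]\sm\zs$.
In particular $\delta=\deg^gF\geq0$, which settles the case $m=0$.
If $m\geq1$, then $P$ divides $F$, so $P\neq0$ and $\deg_yP\geq1$.
As $P$ cannot divide $\partial_yP$, the root $g^{\w}$ of $P$ is simple.
By Lemma~\ref{lem:mult}, we can thus divide $F$ by $P$ successively
$m$ times in $A^{\w}[y]$.
Hence $\delta\geq m\deg^gP$, and Theorem~\ref{thm:main} applies.
\end{proof}

The original inequality needs neither the lemma nor the theorem above.
It follows from (\ref{eq:key}) with a different choice of $p$.

\begin{cor}[Shestakov-Umirbaev]\label{cor:SU}
Let $\Gamma={\bf Z}$, and let $f,g\in\kx$ have degrees $\alpha,\beta>0$.
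Put $L=\lcm(\alpha,\beta)$, $N=L/\beta$ and
$M=\deg(df\wedge dg)-\alpha-\beta$.
Let $\Phi\in k[f][y]\sm\zs$, and write $\deg_y\Phi=aN+b$
with integers $a\geq0$ and $0\leq b<N$. Then
$$
\deg\Phi(g)\geq a(L+M)+b\beta.
$$
\end{cor}

\begin{proof}
Since $\alpha>0$, we have $\deg df=\alpha$, so $M$ is as in
Section~\ref{sect:diff} with $\omega=df$.
Let $s=|I|-1$ and $p=\prod_{i\in I\sm\{j\}}(t-i)$.
Exactly one term of $\sum_ip(i)u_i$ has degree $\delta$,
so (\ref{eq:key}) gives
\begin{equation}\label{eq:count}
\deg\Phi(g)\geq\delta+sM.
\end{equation}
Nonzero elements of $k[f]$ have degrees in $\{0,\alpha,2\alpha,\ldots\}$.
Hence $i\beta\equiv\delta\pmod\alpha$ for $i\in I$,
and the $s+1$ elements of $I$ are congruent modulo $N$.
It follows that $sN\leq e$, that is, $s\leq a$.
As $\delta\geq e\beta$ and $M\leq0$, the right-hand side of (\ref{eq:count})
is at least $e\beta+aM=a(L+M)+b\beta$.
\end{proof}

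\section{Degrees of polynomial automorphisms}\label{sect:auto}

Let $k[f_1,\ldots,f_n]=\kx$ with $n\geq2$, and let $w_1,\ldots,w_n\geq0$.
The Jacobian determinant of the $f_i$ is a nonzero constant, so
\begin{equation}\label{eq:jac}
\deg(df_1\wedge\cdots\wedge df_n)=w_1+\cdots+w_n.
\end{equation}
When $k(f_1^{\w},\ldots,f_n^{\w})$ has transcendence degree $n-1$,
the relations among the $f_i^{\w}$ form a prime ideal of height one
in a polynomial ring, and so have a single generator $Q$.
Let $\Delta$ be the degree of $Q$ for the weights $\deg f_1,\ldots,\deg f_n$.

\begin{thm}[{\cite[Theorem 4.3]{K}}]
If $k(f_1^{\w},\ldots,f_n^{\w})$ has transcendence degree $n-1$ over $k$, then
$$
\sum_i\deg f_i\geq\Delta+\sum_iw_i-\max_iw_i.
$$
\end{thm}

\begin{proof}
Number the $f_i$ so that $f_1^{\w},\ldots,f_{n-1}^{\w}$ are algebraically
independent, and take $A=k[f_1,\ldots,f_{n-1}]$ and $g=f_n$.
Distinct monomials in $f_1,\ldots,f_{n-1}$ have linearly independent leading forms.
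Hence $A^{\w}=k[f_1^{\w},\ldots,f_{n-1}^{\w}]$,
the ideal in Theorem~\ref{thm:general}(ii) is generated by
$P=Q(f_1^{\w},\ldots,f_{n-1}^{\w},y)$, and $\deg^gP=\Delta$.

Choose $x_l\notin A^{\w}[g^{\w}]$, and write $x_l=\Phi(g)$ with $\Phi\in A[y]$.
Then $m\geq1$, since $m=0$ would give $x_l=F(g^{\w})$.
Theorem~\ref{thm:general}(ii) yields $w_l\geq m(\Delta+M)$,
and so $w_l\geq\Delta+M$ because $w_l\geq0$.
Finally, $M\geq\sum_iw_i-\sum_i\deg f_i$ by (\ref{eq:rules}) and (\ref{eq:jac}).
\end{proof}

In two variables, the count (\ref{eq:count}) is enough.

\begin{proof}[Proof of Proposition~\ref{prop:Jung}]
Take $\w=(1,1)$, write $x_1=\Phi(g)$ with $\Phi\in k[f][y]$,
and use the notation of Corollary~\ref{cor:SU} and its proof.
We may assume that $\alpha,\beta\geq2$.
Then $\delta$, a nonnegative integer combination of $\alpha$ and $\beta$,
differs from $\deg x_1=1$. So cancellation occurs, and $s\geq1$.
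Since $\delta\geq e\beta\geq sL$, we get $1\geq s(L+M)$ from (\ref{eq:count}).
By (\ref{eq:jac}), $M=2-\alpha-\beta$.
Therefore $L<\alpha+\beta\leq2\max\{\alpha,\beta\}$,
which forces $L=\max\{\alpha,\beta\}$.
\end{proof}

\end{document}
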